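\documentclass[12pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SY}{SY}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Theta characteristics and Belyi's theorem modulo prime powers}
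\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Belyi's theorem over $\ZZ/p^n$, and more generally over the truncated Witt vectors of a finite field. For $p$ odd, every smooth projective curve over such a ring is a tame cover of the projective line branched along $0,1,\infty$. For $p=2$, this holds exactly when the canonical theta characteristic of the special fiber lifts. As a consequence, we determine the $p$-adic closure of the set of curves carrying a Belyi map with good reduction. This extends results of Sa\"idi, Sugiyama--Yasuda, and Kedlaya--Litt--Witaszek to mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

By Belyi's theorem \cite{Bel80}, every curve over a number field is a cover of $\PP^1$ with at most three branch points. The following counterpart holds in characteristic $p$. Over $\ol{\FF}_p$, it is due to Sa\"idi \cite{Sai97} for $p$ odd, and to Sugiyama--Yasuda \cite{SY20} for $p=2$ (see also Anbar--Tutdere \cite{AT18}). The form given here is \cite[Theorem~1.5]{KLW20}.

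\begin{theorem}[Kedlaya--Litt--Witaszek] \label{T:KLW}
Every curve over a finite field $k$ admits a tame morphism to $\PP^1_k$ which is \'etale away from $\{0,1,\infty\}$.
\end{theorem}

The two statements are linked by Grothendieck's specialization theory. A tame three-point cover over $k$ has a unique lift to the Witt vectors $W = W(k)$, and the Belyi maps with good reduction at $p$ are exactly the maps obtained in this way. Which covers arise is poorly understood (see the introduction to \cite{BBCL20}). The classical criteria, such as that of Beckmann \cite{Bec89}, are expressed in terms of the monodromy group, and they do not tell us which \emph{curves} arise. Nor does Theorem~\ref{T:KLW}, beyond the special fiber: three-point covers are rigid, so each of them selects a single lift of the underlying curve and cannot be carried along to any other.

In this paper we determine which curves arise modulo every power of $p$. Write $W_n = W/p^n$. A \emph{Belyi morphism} over $W_n$ or $W$ is a tame cover of $\PP^1$ branched along the sections $0,1,\infty$ (see the notations below). When $p=2$, a curve over $k$ has a canonical theta characteristic, namely half the divisor of any nonzero exact differential.

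\begin{theorem} \label{T:main1}
Let $k$ be a finite field of characteristic $p$ and let $X$ be a curve over $W_n$.
\begin{enumerate}
\item[(a)]
If $p$ is odd, then $X$ admits a Belyi morphism to $\PP^1_{W_n}$.
\item[(b)]
If $p=2$, then $X$ admits a Belyi morphism to $\PP^1_{W_n}$ if and only if the canonical theta characteristic of the special fiber lifts to a theta characteristic of $X$.
\end{enumerate}
\end{theorem}

No extension of $k$ is needed. The first half of the proof is the following existence theorem for tame morphisms, which holds over $W$ itself.

\begin{theorem} \label{T:main2}
A curve $X$ over $W$ admits a tame morphism to $\PP^1_W$ if and only if either $p$ is odd, or $p=2$ and the canonical theta characteristic of the special fiber lifts to a theta characteristic of $X$. The latter condition depends only on $X$ modulo $8$.
\end{theorem}

The substance of Theorem~\ref{T:main2} is the case $p=2$, in which we solve the equation $df = s^2$ with $s$ a meromorphic section of the theta characteristic. Modulo $4$, this equation turns out to be the conic of Sugiyama--Yasuda. This explains their symbol as an obstruction to lifting (Remark~\ref{R:symbol}). To pass from $W_2$ to $W$, we show that the $g$ remaining obstructions, $g$ being the genus, can be removed by adding fourth powers to $f$.

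The second half of the proof reduces the number of branch points to three. Over $k$ one composes with $u \mapsto u^{Q-1}$ for $Q$ a power of $p$, but over $W_n$ this only disposes of Teichm\"uller points. We show that by perturbing $p$-adically the \emph{multiplicities} of the roots of $1-u^{Q-1}$, one obtains Belyi polynomials with good reduction whose roots pass through any prescribed lifts (Proposition~\ref{P:line}).

In characteristic $0$, we obtain the following description of the $p$-adic closure of the set of Belyi curves with good reduction.

\begin{cor} \label{C:density}
For a curve $X$ over $W$, the following are equivalent.
\begin{enumerate}
\item[(a)]
For every $n$, there is a curve $X'$ over $W$ which admits a Belyi morphism and is isomorphic to $X$ modulo $p^n$.
\item[(b)]
The curve $X$ satisfies the condition of Theorem~\ref{T:main2}.
\end{enumerate}
\end{cor}

The condition at $2$ is a real restriction, and it need not disappear when the ground field is enlarged (see \S\ref{sec:elliptic}).

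\begin{theorem} \label{T:example}
The elliptic curve $y^2+xy = x^3+1$ has good reduction at $2$, but none of its Belyi maps over $\ol{\QQ}_2$ has good reduction.
\end{theorem}

We stress that Corollary~\ref{C:density} is an approximation theorem. We do not prove that one can take $X'=X$ when $X$ is defined over a number field; see Problem~\ref{prob:exact}. For refinements of Belyi's theorem in other directions, see \cite{Wak20} (degree bounds in characteristic $p$) and \cite{Buo26} (bounded ramification indices in characteristic $0$).

\subsection*{Notations}

We fix a finite field $k$ with $q$ elements and of characteristic $p$, and put $W = W(k)$ and $W_n = W/p^n$. Let $R$ be a complete noetherian local ring with residue field $k$. A \emph{curve} over $R$ is a smooth projective $R$-scheme $X$ with geometrically connected fibers of dimension $1$. We write $g$ for its genus and $\Omega$ for its sheaf of relative differentials. A bar over a scheme, sheaf, or section denotes reduction to $k$, and $K$ is the function field of $\ol{X}$. For a divisor $E$, we abbreviate $H^0(\calO(E))$ to $H^0(E)$. An \emph{\'etale divisor} is a closed subscheme of $X$ which is finite \'etale over $R$. Every reduced divisor on $\ol{X}$ lifts to one. We use freely that for a line bundle of degree greater than $2g-2$, the module of sections is free and its formation commutes with base change.

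A finite morphism $f: X \to \PP^1_R$ is \emph{tame along} an \'etale divisor $\Sigma \subset \PP^1_R$ if it is \'etale over the complement of $\Sigma$ and
\[
f^* \Sigma = \textstyle\sum_i e_i D_i,
\]
where the $D_i$ are disjoint \'etale divisors and the $e_i$ are prime to $p$. We call $\bigcup_i D_i$ the divisor of \emph{cusps}. We say that $f$ is \emph{tame} if it is tame along some $\Sigma$, and that $f$ is a \emph{Belyi morphism} if it is tame along $\{0,1,\infty\}$. A Belyi map over $\ol{\QQ}_p$ has \emph{good reduction} if it comes from a Belyi morphism over the ring of integers of a finite extension of $\QQ_p$.

We will use \emph{Grothendieck's lifting theorem} in the following form: given $\Sigma \subset \PP^1_R$, a cover of $\PP^1_k$ which is tame along $\ol{\Sigma}$ lifts, uniquely up to isomorphism, to a cover of $\PP^1_R$ which is tame along $\Sigma$. See \cite[Expos\'e~XIII]{Gro71}, \cite{GM71}, or \cite{Ful69}.

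\section{Odd characteristic}

We begin with three lemmas which are valid for every $p$. They settle the case of odd $p$ at once, and they will be used again for $p=2$.

\begin{lemma} \label{L:criterion}
Let $R=W$, or let $p=2$ and $R = W_2$. Put $e=2$ if $p$ is odd and $e=3$ if $p=2$. Let $X$ be a curve over $R$, let $D$ and $Z$ be disjoint \'etale divisors with $D \neq \emptyset$, and let $P$ be a sum of the components of $D$ with positive multiplicities prime to $p$. Suppose that $f \in H^0(X,P)$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] The polar divisor of $\ol{f}$ is $\ol{P}$.
\item[(b)] The divisor of $df$ on $X \setminus D$ is $(e-1)Z$.
\item[(c)] The function $\ol{f}$ is injective on the geometric points of $\ol{Z}$.
\end{enumerate}
Then $f$ defines a tame morphism $X \to \PP^1_R$.
\end{lemma}
\begin{proof}
By (a), $f$ is a finite morphism with $f^*\infty = P$. By (b), it is \'etale outside $D \cup Z$. By (c), it restricts to a closed immersion $Z \to \AAA^1_R$, so $\Sigma = f(Z) \cup \{\infty\}$ is an \'etale divisor. It remains to examine $f^*\Sigma$ near $\ol{Z}$.

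After an unramified extension, $Z$ is a union of sections. Let $z$ be a local equation for one of them and expand $f = \sum a_i z^i$. By (b), $a_e$ is a unit and $ia_i = 0$ for $0<i<e$. If $R=W$, it follows that $f - a_0$ is a unit times $z^e$. If $R = W_2$, then $a_1=0$ and $\epsilon = -a_2/(3a_3)$ lies in $2R$. Thus $f(z+\epsilon) = f(z) + \epsilon f'(z)$ has no linear or quadratic term, and $f-a_0$ is a unit times $(z-\epsilon)^3$. The section $z=\epsilon$ is determined by its triple, so these sections descend to an \'etale divisor over $R$.
\end{proof}

\begin{lemma} \label{L:primitive}
Let $\ol{D}$ be a reduced divisor on a curve $\ol{X}$ over $k$, and let $\ol{P}$ be an effective divisor supported in $\ol{D}$ with $\deg \lfloor \ol{P}/p \rfloor > 2g-2$. Then every element of $H^0(\Omega(\ol{P}+\ol{D})) \cap dK$ is the differential of an element of $H^0(\ol{P})$.
\end{lemma}
\begin{proof}
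Let $dF$ be such an element, and let $e_x$ be the multiplicity of $\ol{P}$ at a closed point $x$. In the Laurent expansion of $F$ at $x$, every exponent less than $-e_x$ which occurs is divisible by $p$. The sum of these terms is therefore a $p$-th power $H_x^p$. Since $H^1(\calO(\lfloor \ol{P}/p \rfloor)) = 0$, there is $H \in K$ such that $H - H_x$ has a pole of order at most $e_x/p$ at each $x$. Then $F - H^p \in H^0(\ol{P})$.
\end{proof}

The next lemma lets us separate branch points without extending $k$. As in Poonen's sieve \cite{Poo04}, we use $p$-th powers to vary the values of a function while keeping its derivative fixed.

\begin{lemma} \label{L:separate}
Let $\ol{D}$ be a nonempty reduced divisor on a curve $\ol{X}$ over $k$, with complement $U$. Let $z \in \calO(U)$ be such that $dz$ has no zero on $U$. Let $B \in \calO(U)$ be nonzero, with zero divisor $Y$ on $U$. Let $\ell > 1$ be a power of $p$, and put
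\[
V_m = H^0(\lfloor m/2 \rfloor \ol{D} - 2Y).
\]
Then for every sufficiently large $m$, there exists $A \in \calO(U)$ with the following properties.
\begin{enumerate}
\item[(a)]
The function $\sigma = A^\ell + B^\ell z$ has divisor $\ol{Z} - \ell m \ol{D}$, where $\ol{Z}$ is a reduced divisor contained in $U \setminus Y$.
\item[(b)]
For every $f \in \calO(U)$, there exists $h \in V_m$ such that $f + h^\ell$ is injective on the geometric points of $\ol{Z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix finitely many generators $u_j$ of the $k$-algebra $\calO(U)$, and a nonconstant $t \in \calO(U)$, of degree $\delta$ say. There is $c_1>0$ such that for $m$ large, $V_m$ contains $B^2t^i$ and $B^2u_jt^i$ for all $j$ and all $i \leq c_1m$.

Let $\xi \neq \xi'$ be geometric points of $U \setminus Y$, and let $d$ be the larger of their degrees over $k$. We bound from below the rank $\rho$ of the $k$-linear map $h \mapsto h(\xi) - h(\xi')$ on $V_m$. Choose $j$ with $u_j(\xi) \neq u_j(\xi')$. If $2\rho \leq c_1m$, then there is a nonzero polynomial $G$ over $k$ of degree at most $2\rho$ such that $B^2G(t)$ and $B^2u_jG(t)$ both lie in the kernel. This forces $G(t)$ to vanish at $\xi$ and $\xi'$, whence $d \leq 2\rho\delta$. Thus there is $c>0$, independent of $m$, such that
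\begin{equation} \label{eq:rank}
\rho \geq cd \qquad \text{whenever } d \leq \ell m \deg \ol{D}.
\end{equation}

Choose $d_0$ larger than $\delta$ and than the degree of every point of $Y$, and so large that $\sum_{d>d_0} d^6q^{-cd} < 1$. For $m$ large, take $A$ uniformly at random in the nonempty affine subspace of $H^0(m\ol{D})$ obtained by prescribing a nonzero leading coefficient at each point of $\ol{D}$, and by prescribing, at each closed point of $U$ of degree at most $d_0$, a value which makes $\sigma$ nonzero there. Then $\sigma$ has polar divisor $\ell m \ol{D}$ and has no zero on $Y$. Since $d\sigma = B^\ell\,dz$, its zeros are simple. This gives (a).

Let $a_d$ be the number of geometric points of $\ol{Z}$ of degree $d$, and put $n_d = a_1 + \dots + a_d$. Thus $n_d = 0$ for $d \leq d_0$. At a closed point of degree $d$ with $d_0 < d \leq m/2$, the value of $A$ is uniformly distributed by Riemann--Roch, so $\sigma$ vanishes there with probability $q^{-d}$. As $\#U(\FF_{q^d}) \leq \delta q^d$, the expected value of $\sum_{d \leq m/2} a_d/d^2$ is at most $\delta/d_0 < 1$. We may therefore fix $A$ so that $n_d \leq d^3$ for all $d \leq m/2$. For $m$ large the same bound holds for $d>m/2$, because $n_d \leq \ell m \deg \ol{D}$.

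Now take $h \in V_m$ uniformly at random. By \eqref{eq:rank}, the probability that $f + h^\ell$ takes the same value at two geometric points of $\ol{Z}$ is at most $\sum_{d>d_0} n_d^2q^{-cd} < 1$. This gives (b).
\end{proof}

\begin{theorem} \label{T:odd}
If $p$ is odd, then every curve $X$ over $W$ admits a tame morphism to $\PP^1_W$.
\end{theorem}
\begin{proof}
Choose $z \in K \setminus K^p$ and a nonempty \'etale divisor $D$ such that $z$ is regular and unramified outside $\ol{D}$. Apply Lemma~\ref{L:separate} with $B=1$, $\ell=p$, and $m$ large. The form
\[
\sigma\,dz = d(A^pz + z^2/2)
\]
has divisor $\ol{Z} - \ol{P} - \ol{D}$, where $P$ is a sum of the components of $D$ with multiplicities $pm+O(1)$. By Lemma~\ref{L:primitive}, it equals $d\ol{f}$ for some $\ol{f} \in H^0(\ol{P})$. After adding $h^p$ for a suitable $h \in V_m$, we may assume that $\ol{f}$ is injective on the geometric points of $\ol{Z}$. The pole orders of $d\ol{f}$ show that $\ol{f}$ has polar divisor $\ol{P}$ and that the multiplicities of $P$ are prime to $p$.

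Lift $\ol{f}$ to any $f \in H^0(X,P)$. The zero divisor of $df \in H^0(X,\Omega(P+D))$ reduces to $\ol{Z}$, and hence is \'etale. Lemma~\ref{L:criterion} now applies.
\end{proof}

\section{An obstruction in residue characteristic two}

From here through \S\ref{sec:elliptic}, we take $p=2$.

\begin{defn}
A \emph{theta characteristic} on a curve $X$ over $R$ is a line bundle $\theta$ with $\theta^{\otimes 2} \cong \Omega$. For $t \in K \setminus K^2$, we have $dK = K^2\,dt$ and the divisor of $dt$ is even. Hence $\frac12\divv(dt)$ defines a theta characteristic on $\ol{X}$ which does not depend on $t$. This is the \emph{canonical} theta characteristic \cite{Mum71}. We call $\theta$ \emph{admissible} if $\ol{\theta}$ is canonical.

Given an admissible $\theta$, we always fix an isomorphism $\theta^{\otimes 2} \cong \Omega$. Since every element of $k$ is a square, the squares of the rational sections of $\ol{\theta}$ are then precisely the elements of $dK$.
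\end{defn}

A cover whose ramification indices are all odd determines a theta characteristic \cite{Ser90}. Schr\"oer \cite{Sch03} used this to obstruct tame morphisms over imperfect fields (see also \cite[Proposition~3.1]{KLW20}), and his argument applies over rings as well.

\begin{prop} \label{P:necessary}
If a curve $X$ over $R$ admits a tame morphism, then it has an admissible theta characteristic.
\end{prop}
\begin{proof}
Write $f^*\Sigma = \sum e_iD_i$. Since the $e_i$ are units in $R$, the ramification divisor of $f$ is $\sum (e_i-1)D_i$. Hence
\[
\theta = f^*\calO(-1) \otimes \calO\bigl(\textstyle\sum_i \frac{e_i-1}{2}D_i\bigr)
\]
is a theta characteristic. Its reduction is the class of $\frac12\divv(d\ol{f})$.
\end{proof}

\begin{lemma} \label{L:mod 8}
Let $X$ be a curve over $W$. If $X \otimes W_3$ has an admissible theta characteristic, then so does $X$.
\end{lemma}
\begin{proof}
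Lift the given theta characteristic to a line bundle $\theta'$ on $X$. Let $J$ be the Jacobian of $X$ and let $\widehat{J}$ be its formal group. The class of $\Omega \otimes \theta'^{\otimes -2}$ lies in $\widehat{J}(8W)$. In formal coordinates we have $\frac18[2](4y) \equiv y \pmod 2$, so by Hensel's lemma $[2]$ maps $\widehat{J}(4W)$ onto $\widehat{J}(8W)$. Since the Brauer group of $W$ vanishes, every point of $J(W)$ is represented by a line bundle. Thus $\Omega \cong (\theta' \otimes L)^{\otimes 2}$ for some $L$ with trivial reduction.
\end{proof}

\section{Squares modulo $4$}

Throughout this section, $X$ is a curve over $W_2$ with an admissible theta characteristic $\theta$. The square of a section of $\theta$ depends only on the reduction of that section. We ask when this square is exact.

\begin{defn}
Let $\widetilde{K}$ be the local ring of $X$ at its generic point. A separable algebraic extension $K'$ of $K$ lifts uniquely to an ind-\'etale extension $\widetilde{K}'$ of $\widetilde{K}$. We say that a section of $\ol{\theta}$ over $K'$ is \emph{integrable} if the square of a lift belongs to $d\widetilde{K}'$.

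Let $C$ be the Cartier operator on $\Omega_{K'}$, given by $C((a^2+b^2t)\,dt) = b\,dt$ for any $t \in K' \setminus K'^2$. It has kernel $dK'$, and it satisfies $C(u^2\eta) = uC(\eta)$ and $C(w\,dw) = dw$. An element of $\widetilde{K}'$ has differential divisible by $2$ if and only if it has the form $w^2+2v$, and its differential is then $2(w\,dw+dv)$. Hence for $\eta \in \Omega_{K'}$,
\begin{equation} \label{eq:exact}
2\eta \in d\widetilde{K}' \quad \Longleftrightarrow \quad C(\eta) \in dK'.
\end{equation}
\end{defn}

The conic in the next proof is the one which appears in \cite{SY20} and \cite[\S 6]{KLW20}, and the appeal to the Hasse principle follows \cite[\S 7]{KLW20}.

\begin{lemma} \label{L:integrable}
There exists a nonzero integrable section of $\ol{\theta}$ over $K$.
\end{lemma}
\begin{proof}
Choose a generator $s_0$ of $\theta$ over $\widetilde{K}$, and write
\[
s_0^2 = dt + 2\eta, \qquad C(\eta) = \gamma\,dt \qquad (\gamma \in K).
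\]
Every $u \in K'$ can be written uniquely as $a^2+b^2t$. For any lift of $u$, we have
\[
(us_0)^2 = d(u^2t) + 2(u^2\eta + tu\,du), \qquad C(u^2\eta + tu\,du) = (\gamma u + ab)\,dt.
\]
By \eqref{eq:exact}, $u\ol{s}_0$ is integrable if and only if $\gamma u + ab$ is a square. Thus a nonzero integrable section exists over $K'$ if and only if the projective conic
\begin{equation} \label{eq:conic}
ab + c^2 + \gamma(a^2+tb^2) = 0
\end{equation}
has a $K'$-point. In particular, the latter condition does not depend on $s_0$ or $t$.

The partial derivatives of \eqref{eq:conic} are $b,a,0$, so the conic is smooth over any subring of $K$ containing $\gamma$ and $t$. Given a closed point $x$, we may take $t$ to lift a uniformizer at $x$, and $s_0$ to generate $\theta$ at $x$. Then $\eta$ and $\gamma$ are regular at $x$. A smooth conic over a finite field has a point, so the conic has a point over the henselization of $K$ at $x$.

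It follows that, for any fixed choice of $s_0$ and $t$, the conic \eqref{eq:conic} has a point over every completion of $K$. By the Albert--Brauer--Hasse--Noether theorem, it has a point over $K$.
\end{proof}

\begin{lemma} \label{L:primitive mod 4}
Let $D$ be a nonempty \'etale divisor, and let $E$ be a sum of its components with multiplicities at least $4g+3$. If $s \in H^0(X,\theta(E))$ has integrable reduction, then $s^2 = df$ for some $f \in H^0(X,2E-D)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{L:primitive} three times. First, there is $f_1 \in H^0(X,2E-D)$ with $s^2 - df_1 = 2\eta$ for some $\eta \in H^0(\ol{X},\Omega(2\ol{E}))$. Next, $C(\eta)$ lies in $H^0(\ol{X},\Omega(\ol{E}))$ and is exact by \eqref{eq:exact}, so it equals $dw$ with $w \in H^0(\ol{E}-\ol{D})$. Finally, $\eta - w\,dw$ is killed by $C$, so it equals $dv$ with $v \in H^0(2\ol{E}-\ol{D})$. Lift $w$ to $H^0(X,E-D)$ and take $f = f_1+w^2+2v$.
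\end{proof}

\begin{remark} \label{R:symbol}
Kedlaya--Litt--Witaszek ask for a conceptual interpretation of the Sugiyama--Yasuda symbol, and they record Hoshi's comparison with the Schwarzian derivative \cite[\S 4]{KLW20}. Working modulo $4$ gives one. Let $f,t \in K \setminus K^2$, write $f = \sum_{i=0}^3 f_i^4t^i$, and put $u = f_1^2+f_3^2t$, so that $df = u^2\,dt$. For any lifts to $\widetilde{K}$, we have $df = u^2\,dt+2\eta$, where $\eta$ is well defined modulo $dK$. Expanding gives $C(\eta) = (f_1f_3+f_2^2)\,dt$, and so
\[
\SY(f,t) = \Bigl(\frac{f_1f_3+f_2^2}{u}\Bigr)^2 dt = \frac{C(\eta)^2}{df}.
\]
The symbol is therefore the obstruction to lifting $f$ and $t$ in such a way that $df/dt$ remains a square. Its cocycle relation follows from the chain rule: if also $dt = v^2\,dz+2\eta'$, then $df = (uv)^2dz+2(\eta+u^2\eta')$, and $C(\eta+u^2\eta') = C(\eta)+uC(\eta')$.
\end{remark}

\section{Theta characteristics and tame morphisms}

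We now prove the converse of Proposition~\ref{P:necessary} for $R=W_2$ and $R=W$. Let $X$ be a curve over one of these rings, with an admissible theta characteristic $\theta$. We construct a solution of $df=s^2$; over the complex numbers, this method of producing odd ramification is used for example in \cite{AP05}.

\begin{defn} \label{D:setup}
By Lemma~\ref{L:integrable}, there are a nonzero rational section $\ol{s}_0$ of $\ol{\theta}$ and an element $z \in \widetilde{K}$ such that the square of a lift of $\ol{s}_0$ equals $dz$ modulo $4$. We also write $z$ for its image in $K$. Choose a nonempty \'etale divisor $D$ such that $z$ is regular and unramified on $U = \ol{X} \setminus \ol{D}$. Then $\ol{s}_0$ generates $\ol{\theta}$ on $U$. Choose a closed point $y \in U$ of degree greater than $2g-2$, and a function $B \in \calO(U)$ with a simple zero at $y$.

Apply Lemma~\ref{L:separate} with $\ell=4$ and $m$ large, and retain its notation. Put
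\[
\ol{s} = \sigma\ol{s}_0 = (A^4+B^4z)\ol{s}_0.
\]
This section has divisor $\ol{Z}-\ol{E}$, where $E$ is a sum of the components of $D$ with multiplicities $4m+O(1)$. It is integrable, since for any lifts of $A$ and $B$ to $\widetilde{K}$,
\[
(A^4+B^4z)^2\,dz = d\bigl(A^8z+A^4B^4z^2+B^8z^3/3\bigr).
\]
Put $P=2E-D$ and lift $\ol{s}$ to $s \in H^0(X,\theta(E))$. By Lemma~\ref{L:primitive mod 4}, there is $f_0 \in H^0(X,P)$ with
\begin{equation} \label{eq:approximate}
df_0 \equiv s^2 \pmod 4.
\end{equation}
\end{defn}

The obvious way to improve \eqref{eq:approximate} is to change $s$ by a multiple of $2$ and $f_0$ by a multiple of $4$. Modulo $8$, this changes the error by $4$ times an element of
\[
N = \ol{s}\cdot H^0(\ol{\theta}(\ol{E})) + dH^0(\ol{P}) \ \subseteq\ H^0(\ol{X},\Omega(2\ol{E})).
\]
We will see that $N$ has codimension $g$. The missing directions are supplied by the identity $d(h^4)=4h^3\,dh$.

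\begin{lemma} \label{L:span}
For $m$ large, the following hold.
\begin{enumerate}
\item[(a)]
The space $H^0(\ol{X},\Omega(2\ol{E}))/N$ is spanned by the forms $h^3\,dh$ with $h \in H^0(\lfloor m/2 \rfloor\ol{D})$.
\item[(b)]
For $h \in V_m$, we have $h^3\,dh \in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:primitive},
\begin{equation} \label{eq:squares}
dH^0(\ol{P}) = \{\tau^2 : \tau \in H^0(\ol{\theta}(\ol{E}))\}.
\end{equation}
Division by $\ol{s}^2$ therefore identifies $H^0(\ol{X},\Omega(2\ol{E}))$ with $H^0(2\ol{Z})$, and it identifies $N$ with the sum of $H^0(\ol{Z})$ and the space of squares of elements of $H^0(\ol{Z})$. Each summand has dimension $\deg\ol{Z}+1-g$. Since $\ol{Z}$ is reduced, they meet only in the constants. Hence $N$ has codimension $g$.

For a regular differential $\omega = \varphi\,dz$ on $\ol{X}$, define a $k$-valued linear form on $H^0(\ol{X},\Omega(2\ol{E}))$ by
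\[
\lambda_\omega(\eta) = \sum_{\xi \in \ol{Z}} \Res_\xi \frac{\varphi^2\eta}{B^4\sigma},
\]
the sum being over geometric points. It vanishes on $\ol{s}\cdot H^0(\ol{\theta}(\ol{E}))$, as there is then no pole along $\ol{Z}$. Suppose that $\eta=\tau^2$ with $\tau=r\ol{s}_0 \in H^0(\ol{\theta}(\ol{E}))$. Since $d\sigma=B^4\,dz$, the residue at $\xi$ is
\[
\Bigl(\frac{\varphi r}{B^4}\Bigr)^2(\xi) = \Bigl(\Res_\xi \frac{\tau}{\ol{s}}\,\omega\Bigr)^2.
\]
The form $(\tau/\ol{s})\omega$ has no poles outside $\ol{Z}$, so $\lambda_\omega(\tau^2)=0$ by the residue theorem. Thus $\lambda_\omega$ vanishes on $N$.

Now let $h \in H^0(\lfloor m/2 \rfloor\ol{D})$. Along $\ol{D}$, the form $h^3\,dh$ has poles of order at most $2m+1$, while $\sigma$ has poles of order $4m$. The pole orders of $\varphi^2/B^4$ are bounded independently of $m$ and $\omega$. For $m$ large, the residue theorem therefore gives
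\begin{equation} \label{eq:residues}
\lambda_\omega(h^3\,dh) = \sum_{\xi \in Y} \Res_\xi \frac{\varphi^2h^3\,dh}{B^4\sigma}.
\end{equation}
If $h \in V_m$, then $h$ is divisible by $B^2$ on $U$, and this sum is zero.

On the other hand, given $c \in k(y)^\times$, Riemann--Roch provides $h \in H^0(\lfloor m/2 \rfloor\ol{D}-2Y+y)$ such that $h/B$ takes the value $c$ at $y$. Only $y$ then contributes to \eqref{eq:residues}. Writing $h^3\,dh/B^4 = (h/B)^4\,dh/h$, we get
\[
\lambda_\omega(h^3\,dh) = \Tr_{k(y)/k}\bigl(c^4\varphi(y)^2/\sigma(y)\bigr).
\]
If $\omega \neq 0$, then $\varphi(y) \neq 0$ because $\deg y>2g-2$, so this trace is nonzero for some $c$.

The Frobenius-semilinear map $\omega \mapsto \lambda_\omega$ is thus injective. Its image has dimension $g$, so it is the whole annihilator of $N$. Both assertions now follow from the two preceding paragraphs.
\end{proof}

\begin{theorem} \label{T:two}
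Suppose that $p=2$ and that $R$ is $W_2$ or $W$. Then every curve over $R$ with an admissible theta characteristic admits a tame morphism to $\PP^1_R$.
\end{theorem}
\begin{proof}
Use the notation of Definition~\ref{D:setup}. We may add to $f_0$ any $R$-linear combination of fourth powers of elements of $H^0(X,\lfloor m/2 \rfloor D)$ without leaving $H^0(X,P)$ or disturbing \eqref{eq:approximate}. Since $d\ol{f}_0$ has polar divisor $2\ol{E}$, the function $\ol{f}_0$ has polar divisor $\ol{P}$, whose multiplicities are odd.

If $R=W_2$, we use Lemma~\ref{L:separate}(b) to make $\ol{f}_0$ injective on the geometric points of $\ol{Z}$. We then apply Lemma~\ref{L:criterion}, with $Z$ the zero divisor of $s$.

Suppose that $R=W$, and write $s^2-df_0=4\eta_0$ with $\eta_0 \in H^0(X,\Omega(2E))$. By Lemma~\ref{L:span}(a), there are $h_1,\dots,h_g \in H^0(X,\lfloor m/2 \rfloor D)$ such that the reductions of the forms $h_i^3\,dh_i$ span a complement of $N$. By adding a linear combination of the $h_i^4$ to $f_0$, we arrange that $\ol{\eta}_0 \in N$. By then adding the fourth power of a lift of an element of $V_m$, we make $\ol{f}_0$ injective on the geometric points of $\ol{Z}$. By Lemma~\ref{L:span}(b), we still have $\ol{\eta}_0 \in N$.

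We now look for $\tau \in H^0(X,\theta(E))$, $v \in H^0(X,P)$, and $c_1,\dots,c_g \in W$ such that
\[
f = f_0+4v+\textstyle\sum_i c_ih_i^4 \quad \text{satisfies} \quad df=(s+2\tau)^2.
\]
After division by $4$, this is the system of polynomial equations over $W$ given by
\begin{equation} \label{eq:hensel}
\eta_0+s\tau+\tau^2-dv-\textstyle\sum_i c_ih_i^3\,dh_i = 0 \qquad \text{in } H^0(X,\Omega(2E)).
\end{equation}
Modulo $2$, it has a solution with all $c_i=0$, because $\ol{\eta}_0 \in N$ and the term $\tau^2$ can be absorbed into $dv$ by \eqref{eq:squares}. Its Jacobian modulo $2$ is the linear map
\[
(\tau,v,c) \mapsto \ol{s}\tau+dv+\textstyle\sum_i c_i\ol{h}_i^3\,d\ol{h}_i,
\]
which is surjective. By Hensel's lemma, \eqref{eq:hensel} has a solution over $W$ with all $c_i \in 2W$. For this solution, $\ol{f}=\ol{f}_0$, and the zero divisor of $s+2\tau$ is an \'etale divisor lifting $\ol{Z}$. So $f$ is tame by Lemma~\ref{L:criterion}.
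\end{proof}

Theorem~\ref{T:main2} follows from Theorems~\ref{T:odd} and~\ref{T:two}, Proposition~\ref{P:necessary}, and Lemma~\ref{L:mod 8}.

\section{Elliptic curves}
\label{sec:elliptic}

For an elliptic curve with ordinary reduction, the obstruction can be read off from the $j$-invariant.

\begin{theorem} \label{T:elliptic}
Suppose that $p=2$, and let $X$ be an elliptic curve over $W$ with $j(X) \in W^\times$. Then $X$ admits a tame morphism to $\PP^1_W$ if and only if $j(X)$ is a square in $W$.
\end{theorem}
\begin{proof}
By Hensel's lemma, there is $b \in W^\times$ with $j(X)=-1/(b+432b^2)$. This is also the $j$-invariant of
\[
X_b: \quad y^2+xy=x^3+b.
\]
The scheme of isomorphisms between $X$ and $X_b$ is finite and unramified over $W$, with nonempty generic fiber. So the two curves become isomorphic over an unramified extension. The isomorphism is unique up to sign, so $X[2] \cong X_b[2]$ over $W$.

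On $\ol{X}_b$, the form $dx/x$ is invariant. Hence $\divv(dx)=2T-2O$, where $T$ is the point of order $2$. An admissible theta characteristic on $X$ therefore amounts to a $2$-torsion point of $X_b(W)$ with nonzero reduction, that is, one with integral coordinates. Such a point is given by
\[
x=-2y, \qquad y^2(1-8y)=-b.
\]
Every element of $1+8W$ has a unique square root in $1+4W$, and $y \mapsto y\sqrt{1-8y}$ is a bijection of $W$. Thus such a point exists if and only if $-b$ is a square. As $432b \in 8W$, this holds if and only if $j(X)$ is a square. We conclude by Theorem~\ref{T:main2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:example}]
The curve has discriminant $-433$ and $j$-invariant $-1/433$. Suppose that one of its Belyi maps has good reduction. By Grothendieck's lifting theorem, this map is a base change of a Belyi morphism $X \to \PP^1_{W(k)}$ for some finite field $k$. The genus one curve $X$ has a section, by Lang's theorem and Hensel's lemma. So it is an elliptic curve with $j$-invariant $-1/433$. Since $433 \equiv 1 \pmod 8$, Theorem~\ref{T:elliptic} shows that $-1$ is a square in $W(k)$. This is impossible because $\QQ_2(\sqrt{-1})$ is ramified over $\QQ_2$.
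\end{proof}

\section{Belyi morphisms}

Let $p$ again be arbitrary. It remains to prove the following statement about the line.

\begin{prop} \label{P:line}
Let $\Sigma \subset \PP^1_W$ be an \'etale divisor and let $n \geq 1$. Then there is a Belyi morphism $\beta: \PP^1_W \to \PP^1_W$ whose divisor of cusps contains $\Sigma$ modulo $p^n$.
\end{prop}

We use products of powers of linear forms having only one further critical point, as in Belyi's second proof \cite{Bel02}. These are the polynomials attached to trees of diameter four, whose reduction modulo $p$ has been studied by Zapponi \cite{Zap01}. Belyi starts from rational roots and solves for the exponents. We start from the exponents and use them to steer the roots.

\begin{defn}
Let $Q=p^r$ be a power of $q$ and put $W'=W(\FF_Q)$. For $c \in \FF_Q^\times$, let $[c] \in W'$ be the Teichm\"uller lift. For a family $e=(e_c)_{c \in \FF_Q^\times}$ of positive integers, consider the equation
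\begin{equation} \label{eq:tree}
\prod_c (1-a_cu)^{e_c} \equiv 1-u^{Q-1} \pmod{u^Q}
\end{equation}
in unknowns $a_c$. We call $e$ \emph{allowed} if $e_c \equiv 1 \pmod p$ and $e_{c^q}=e_c$ for all $c$, and $a_c=c$ is a solution of \eqref{eq:tree} over $\FF_Q$. For example, the constant family $1$ is allowed.
\end{defn}

\begin{lemma} \label{L:tree}
If $e$ is allowed, then \eqref{eq:tree} has a unique solution $a_c=a_c(e) \in W'$ with $a_c \equiv c \pmod p$. The polynomial $\beta_e=\prod_c(1-a_cu)^{e_c}$ is a Belyi morphism over $W$, and its cusps include $0$, $\infty$, and the points $1/a_c$.
\end{lemma}
\begin{proof}
Comparing the coefficients of $u,\dots,u^{Q-1}$ gives $Q-1$ equations in $Q-1$ unknowns. The logarithmic derivative of the left side of \eqref{eq:tree} with respect to $a_c$ reduces to
\begin{equation} \label{eq:jacobian}
\frac{-u}{1-cu} = -\sum_{j \geq 1} c^{j-1}u^j.
\end{equation}
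These series are linearly independent modulo $u^Q$, by Vandermonde's determinant. Hensel's lemma gives existence and uniqueness. By uniqueness, the Frobenius of $W'/W$ carries $a_c$ to $a_{c^q}$, so $\beta_e \in W[u]$.

The polynomial $(\beta_e'/\beta_e)\prod_c(1-a_cu)$ has degree at most $Q-2$, so it is determined by \eqref{eq:tree}. We find that
\[
\beta_e' = (1-Q)u^{Q-2}\prod_c(1-a_cu)^{e_c-1}.
\]
The leading coefficient of $\beta_e$ is a unit. Thus $\beta_e$ is finite, and it is \'etale outside the disjoint sections $1/a_c$, $0$, and $\infty$. These lie over $0$, $1$, and $\infty$, with respective multiplicities $e_c$, $Q-1$, and $\sum_c e_c$. All of these are congruent to $\pm1$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:line}]
A component of $\Sigma$ which reduces to $0$ or $\infty$ is a section. After a change of coordinate, we may therefore assume that $\Sigma$ is contained in the union of $\{0,\infty\}$ and an \'etale divisor $\Sigma^\circ \subset \GG_{m,W}$, of degree $b \geq 1$ say. Choose $w$ with $p^w \geq pb$. Choose $r \geq 2w+2$ such that $\FF_Q$ contains $k$ and splits $\ol{\Sigma}^\circ$. Write the points of $\Sigma^\circ(W')$ as $1/\alpha_c$, where $c$ runs over a subset $T \subseteq \FF_Q^\times$ and $\alpha_c$ lifts $c$. By Lemma~\ref{L:tree}, it suffices to find an allowed $e$ with
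\begin{equation} \label{eq:goal}
a_c(e) \equiv \alpha_c \pmod{p^n} \qquad (c \in T).
\end{equation}
We argue by induction on $n$. For $n=1$, the constant family $1$ will do.

We first choose the frequencies at which to perturb $e$. Put
\[
v=r-w-1, \qquad j_l=p^v(1+pl+p^w) \qquad (0 \leq l<b),
\]
so that $Q/p<j_l<Q-1$. Multiplication by $p$ modulo $Q-1$ rotates the $r$ base-$p$ digits of an integer in $[1,Q-1]$. The digits of $j_l$ consist of a block of length $w+1$, which begins and ends with $1$, followed by $v>w$ zeros. Hence every nontrivial rotation of $j_l$ has $p$-adic valuation less than $v$. In particular, the residues $p^ij_l$ modulo $Q-1$, for $0 \leq i<r$ and $0 \leq l<b$, are pairwise distinct.

Let $x_0,\dots,x_{b-1} \in W$ be parameters, to be chosen later. Choose nonnegative integers $\nu_c$ with $\nu_{c^q}=\nu_c$ and
\[
\nu_c \equiv \sum_l \Tr_{W'/\ZZ_p}\bigl(x_l[c]^{-j_l}\bigr) \pmod Q.
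\]
Let $\Fr$ be the Frobenius of $W'/\ZZ_p$. By orthogonality of characters, we have modulo $Q$
\begin{equation} \label{eq:fourier}
\sum_c \nu_c[c]^j \equiv
\begin{cases}
-\Fr^i(x_l) & \text{if } j \equiv p^ij_l \pmod{Q-1},\\
0 & \text{if $j$ is not of this form}.
\end{cases}
\end{equation}

Now suppose that $e$ satisfies \eqref{eq:goal}. Put $a_c=a_c(e)$ and $e'=e+p^{v+n}\nu$. Replacing $e$ with $e'$ multiplies the left side of \eqref{eq:tree} by
\[
\Psi = \exp\Bigl(\sum_{j \geq 1}\psi_ju^j\Bigr), \qquad \psi_j=-\frac{p^{v+n}}{j}\sum_c\nu_ca_c^j.
\]
Let $1 \leq j<Q$. Since $a_c \equiv [c]$ modulo $p$, we have $a_c^j \equiv [c]^j$ modulo $pjW'$; also $Q \in pjW'$. So \eqref{eq:fourier} computes $\psi_j$ modulo $p^{v+n+1}$. By the choice of the $j_l$, we obtain
\[
\psi_{j_l} \equiv p^nx_l \pmod{p^{n+1}}, \qquad \psi_j \equiv 0 \pmod{p^{n+1}} \quad \text{for all other } j<Q.
\]
As $n+1 \geq 2$, the terms of the second kind contribute a factor congruent to $1$ modulo $p^{n+1}$. As $j_l>Q/p$, the $p$-th power of $\sum_l\psi_{j_l}u^{j_l}$ vanishes modulo $u^Q$, so its exponential involves no denominators divisible by $p$. Therefore
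\[
\Psi \equiv 1+p^n\sum_l x_lu^{j_l} \pmod{(p^{n+1},u^Q)}.
\]

In particular, $e'$ is allowed, and $(a_c)$ solves \eqref{eq:tree} for $e'$ modulo $p^n$. By the uniqueness in Hensel's lemma, $a_c(e')=a_c+p^ny_c$ for some $y_c \in W'$. By \eqref{eq:jacobian}, the reductions $\ol{y}_c$ satisfy
\[
\sum_c\frac{\ol{y}_cu}{1-cu} \equiv \sum_l\ol{x}_lu^{j_l} \pmod{u^Q},
\qquad \text{that is,} \qquad
\ol{y}_c=-\sum_l\ol{x}_l\,c^{1-j_l}.
\]
The $b$ functions
\[
c \mapsto c^{1-j_l}=c^{1-j_0}\bigl(c^{-p^{v+1}}\bigr)^l \qquad (0 \leq l<b)
\]
form a basis for the functions $T \to \FF_Q$, again by Vandermonde's determinant. So there are unique $\ol{x}_l \in \FF_Q$ which make $\ol{y}_c$ equal to the reduction of $(\alpha_c-a_c)/p^n$ for all $c \in T$. This function of $c$ commutes with $\Gal(\FF_Q/k)$, so the $\ol{x}_l$ lie in $k$. Taking the $x_l$ to be lifts of these elements, we find that $e'$ satisfies \eqref{eq:goal} with $n+1$ in place of $n$.
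\end{proof}

We can now prove the remaining statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{T:main1}]
The condition in (b) is necessary by Proposition~\ref{P:necessary}. Assume that it holds, or that $p$ is odd. We first show that $X$ admits a tame morphism. For $p=2$, this is Theorem~\ref{T:KLW} if $n=1$, and Theorem~\ref{T:two} if $n=2$. In all other cases, lift $X$ arbitrarily to a curve over $W$. If $p=2$, the lift has an admissible theta characteristic by Lemma~\ref{L:mod 8}. So the lift admits a tame morphism by Theorem~\ref{T:main2}, and we reduce this morphism modulo $p^n$.

Let then $f: X \to \PP^1_{W_n}$ be tame along $\Sigma$. Applying Proposition~\ref{P:line} to a lift of $\Sigma$ gives a Belyi morphism $\beta$ over $W_n$ whose divisor of cusps is a disjoint union $\Sigma \sqcup \Sigma'$. Since $f$ is \'etale over $\Sigma'$, it is tame along $\Sigma \sqcup \Sigma'$. Hence $\beta \circ f$ is a Belyi morphism.
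\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:density}]
If (b) holds, then $X \otimes W_n$ admits a Belyi morphism by Theorem~\ref{T:main1}, and Grothendieck's lifting theorem provides $X'$. If (a) holds and $p=2$, take $n=3$ and apply Proposition~\ref{P:necessary} and Lemma~\ref{L:mod 8}.
\end{proof}

This also settles the question over an arbitrary finite local ring.

\begin{cor}
Let $R$ be a finite local ring with residue field $k$. A curve over $R$ admits a Belyi morphism if and only if it is the base change, along $W \to R$, of a curve over $W$ satisfying the condition of Theorem~\ref{T:main2}.
\end{cor}
\begin{proof}
By Grothendieck's lifting theorem, a Belyi morphism over $R$ is the base change of one over $W$, and Theorem~\ref{T:main2} applies to the latter. For the converse, the map $W \to R$ factors through some $W_n$, and we apply Theorem~\ref{T:main1}.
\end{proof}

The exponents constructed in the proof of Proposition~\ref{P:line} converge in $\ZZ_p$ as $n \to \infty$. We see no reason for their limits to be rational, even when $\Sigma$ is defined over a number field. Our method therefore leaves the following question unanswered.

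\begin{problem} \label{prob:exact}
Suppose that $p=2$. Let $X$ be a curve over $W$ which has an admissible theta characteristic, and whose geometric generic fiber descends to $\ol{\QQ}$. Does $X$ admit a Belyi morphism, possibly after a finite extension of $k$?
\end{problem}

\end{document}
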